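\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setlist[enumerate]{label=(\alph*),font=\normalfont,leftmargin=*,nosep}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\cP}{\mathcal P}
\newcommand{\bs}[1]{\langle #1\rangle}
\DeclareMathOperator{\inn}{in}
\DeclareMathOperator{\out}{out}

\title{Isomorphisms between Leavitt algebras and their matrix rings given by monomials of length at most two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $K$ be a field, and let $x_1,\ldots,x_n,y_1,\ldots,y_n$ be the standard generators of the Leavitt algebra $L_K(1,n)$. For every $d$ coprime to $n-1$, we construct a $*$-isomorphism $L_K(1,n)\to M_d(L_K(1,n))$ under which every entry of the image of each $x_i$ is one of $0$, $1$, $x_u$ and $x_ux_v$. This replaces the one-sided degree bound of Khanh and Thanh, which answered a question of Abrams, \'Anh and Pardo, by a bound on word length. The result is optimal: unless $d$ divides a power of $n$, the length cannot be lowered and neither end of the degree range $\{0,1,2\}$ can be removed. The proof encodes generating matrices by labeled graphs and uses two operations on these graphs, which change $(d,n)$ into $(d,n+d)$ and $(d+k(n-1),n)$.
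\end{abstract}

\section{Introduction}\label{sec:introduction}

Let $K$ be a field and $n\ge2$. The Leavitt algebra $R=L_K(1,n)$ has generators $x_1,\ldots,x_n,y_1,\ldots,y_n$ and defining relations
$$
x_iy_j=\delta_{ij}1\quad\text{and}\quad\sum_{i=1}^ny_ix_i=1.
$$
It is simple \cite[Prop.~1.1(3)]{AAP}. An isomorphism $R\to M_d(R)$ therefore amounts to matrices $X_1,\ldots,X_n,Y_1,\ldots,Y_n$ that generate $M_d(R)$ and satisfy
\begin{equation}\label{eq:leavitt}
X_iY_j=\delta_{ij}I_d\quad\text{and}\quad\sum_{i=1}^nY_iX_i=I_d.
\end{equation}
Grade $R$ by $\deg x_i=1$ and $\deg y_i=-1$. We write $R_t$ for the component of degree $t$, and $R_{\le t}$ and $R_{\ge t}$ for the sums of the components of degree at most $t$ and at least $t$. The $K$-linear involution with $x_i^*=y_i$ extends to matrices by $(c_{pq})^*=(c_{qp}^*)$.

Abrams, \'Anh and Pardo \cite[Th.~4.14]{AAP} showed that such matrices exist exactly when $\gcd(d,n-1)=1$. For $2\le d<n$, the nonzero entries of their $X_i$ are monomials in $x_1,\ldots,x_n$ of length up to $d-1$. In \cite[Sec.~6]{AAP} they asked whether one can always have $X_i\in M_d(R_{\le2})$ and $Y_i\in M_d(R_{\ge-2})$. Khanh and Thanh \cite[Th.~1.1]{KT} proved that one can, with $Y_i=X_i^*$. Their theorem allows the entries of $X_i$ to involve the $y_u$. It gives no lower bound on the degrees of these entries and no bound on their word length.

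We show that monomials in $x_1,\ldots,x_n$ of length at most two suffice for all $n$ and $d$.

\begin{theorem}\label{thm:main}
Let $K$ be a field, $n\ge2$ and $d\ge1$, with $\gcd(d,n-1)=1$. There are $X_1,\ldots,X_n\in M_d(R)$ with the following properties.
\begin{enumerate}
\item Each row of each $X_i$ has exactly one nonzero entry, and this entry belongs to
$$
\{1\}\cup\{x_u:1\le u\le n\}\cup\{x_ux_v:1\le u,v\le n\}.
$$
\item The matrices $X_i$ and $Y_i=X_i^*$ satisfy \eqref{eq:leavitt} and generate the $K$-algebra $M_d(R)$.
\end{enumerate}
\end{theorem}

In particular, $X_i\in M_d(R_0\oplus R_1\oplus R_2)$. By \cite[Prop.~6.3]{AAP}, a graded isomorphism $R\to M_d(R)$ exists exactly when $d$ divides a power of $n$. In every other case Theorem~\ref{thm:main} is best possible, even if the entries are arbitrary and $Y_i$ is not required to be $X_i^*$.

\begin{theorem}\label{thm:sharp}
Let $X_1,\ldots,X_n,Y_1,\ldots,Y_n$ satisfy \eqref{eq:leavitt} and generate $M_d(R)$. Assume one of the following.
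\begin{enumerate}
\item $X_i\in M_d(R_{\le1})$ and $Y_i\in M_d(R_{\ge-1})$ for all $i$.
\item $X_i\in M_d(R_{\ge1})$ and $Y_i\in M_d(R_{\le-1})$ for all $i$.
\end{enumerate}
Then $X_i\in M_d(R_1)$ and $Y_i\in M_d(R_{-1})$ for all $i$, and $d$ divides a power of $n$.
\end{theorem}

Thus the least possible word length is $1$ if $d$ divides a power of $n$, and $2$ otherwise; see Remark~\ref{rem:length}.

As in \cite{KT}, we view $R$ as the Leavitt path algebra of the rose with vertex $v_0=1$ and loops $e_u=y_u$, so that $e_u^*=x_u$. We call the $e_u$ \emph{letters}. The sets of finite paths, paths of length $\ell$ and right-infinite paths in the rose are denoted by $\cP$, $\cP_\ell$ and $\cP_\infty$. Throughout, $N=n-1$.

Section~\ref{sec:diagrams} describes monomial solutions of \eqref{eq:leavitt} by labeled graphs, called diagrams, and gives a criterion for generation. Section~\ref{sec:expansions} introduces two operations that preserve this criterion. The first replaces $N$ by $N+d$ and does not increase the maximal length of an entry. The second replaces $d$ by $d+kN$. For a class of diagrams that we call liftable, it produces entries of length at most two for every $k\ge1$. Section~\ref{sec:initial} constructs a liftable diagram of each size $d<N$ coprime to $N$. Together these settle the sizes $d>N$, and the first operation then gives the sizes $d<N$ by induction on $n$. This induction and the proof of Theorem~\ref{thm:sharp} are in Section~\ref{sec:proof}. Neither theorem relies on \cite[Th.~4.14]{AAP} or \cite[Th.~1.1]{KT}.

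\section{Diagrams and generating matrices}\label{sec:diagrams}

By a \emph{tree} we mean a nonempty finite prefix-closed set $T\subseteq\cP$ in which each path $\alpha$ has either all of its children $\alpha e_1,\ldots,\alpha e_n$ or none of them. The path is \emph{internal} in the first case and a \emph{leaf} in the second. The \emph{height} of $T$ is the greatest length of a leaf. A tree with $m$ internal paths has $1+mN$ leaves. The defining relations of $R$ give $\lambda^*\mu=\delta_{\lambda\mu}$ for leaves $\lambda,\mu$, and $\sum_\lambda\lambda\lambda^*=1$.

Let $V$ be a set with $d$ elements, and consider maps $s_i:V\to V$ and $\lambda_i:V\to\cP$ for $1\le i\le n$. For each $i$ and $p$, draw an edge from $s_i(p)$ to $p$ with \emph{color} $i$ and \emph{label} $\lambda_i(p)$. These data form a \emph{diagram of size $d$ on $n$ letters} if the following hold.
\begin{enumerate}[label=(D\arabic*)]
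\item For each $q\in V$, the labels of the edges leaving $q$ list the leaves of a tree $T_q$ without repetition.
\item No directed cycle has all its labels equal to $v_0$.
\end{enumerate}
The \emph{height} of the diagram is the greatest length of a label. A vertex $q$ is \emph{branching} if $T_q\ne\{v_0\}$. Any other vertex emits a single edge, with label $v_0$.

The elements of $\Omega=V\times\cP$ are called \emph{nodes}. For $z=(p,\alpha)$, put $|z|=|\alpha|$ and $z\omega=(p,\alpha\omega)$. We identify $p$ with $(p,v_0)$. Define
$$
\psi_i:\Omega\to\Omega,\qquad \psi_i(p,\alpha)=(s_i(p),\lambda_i(p)\alpha).
$$
Condition (D1) says that the $nd$ sets $\psi_i(p)\cP_\infty$ partition $V\times\cP_\infty$. Condition (D2) says that no nonempty composite of the $\psi_i$ fixes a node.

Let $\approx$ be the equivalence relation on $\Omega$ generated by $z\approx\psi_i(z)$. Note that $z\approx z'$ implies $z\omega\approx z'\omega$. Write $z\sim z'$ if, for some $m$, we have $z\omega\approx z'\omega$ for all $\omega\in\cP_m$. This is an equivalence relation containing $\approx$, and
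\begin{equation}\label{eq:children}
ze_u\sim z'e_u\ \text{ for }1\le u\le n\quad\Longrightarrow\quad z\sim z'.
\end{equation}

A node $(q,\alpha)$ is \emph{internal} if $\alpha$ is internal in $T_q$. The $d$ trees have $nd=d+dN$ leaves in total, so there are exactly $d$ internal nodes. Every other node $z$ has the form $\psi_i(z')$ with $|z'|\le|z|$. By (D2), the passage from $z$ to $z'$ cannot be repeated indefinitely. Hence every node is $\approx$-equivalent to an internal node.

We call a diagram \emph{synchronizing} if the following hold.
\begin{enumerate}[label=(S\arabic*)]
\item For some $k$, every composite of $k$ of the maps $s_i$ is constant.
\item Any two nodes are $\sim$-equivalent.
\end{enumerate}
It suffices to check (S2) on internal nodes. A diagram can be read as a transducer with state set $V$, and these conditions are modeled on the bi-synchronizing transducers of Bleak, Cameron, Maissel, Navas and Olukoya \cite{BCMNO}.

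A walk of $d$ edges contains a cycle, so one of its labels has positive length. It follows that (S1) is equivalent to the following statement.
\begin{enumerate}[label=(S1$'$)]
\item For every $m\ge0$ there is $k_m$ such that each composite of $k_m$ of the maps $\psi_i$ sends $\Omega$ into $z\cP$ for some node $z$ with $|z|=m$.
\end{enumerate}
Indeed, one can take $k_m=k+dm$.

For $z=(p,\alpha)$, let $[z]\in R^V$ be the column with entry $\alpha$ in position $p$ and zeros elsewhere.

\begin{proposition}\label{prop:generation}
Given a diagram of size $d$, let $Y_i\in M_d(R)$ have columns $[\psi_i(p)]$ for $p\in V$, and put $X_i=Y_i^*$. These matrices satisfy \eqref{eq:leavitt}, and the only nonzero entry in row $p$ of $X_i$ is $\lambda_i(p)^*$. If the diagram is synchronizing, they generate $M_d(R)$.
\end{proposition}

\begin{proof}
The assertion about rows is immediate. By (D1),
$$
[\psi_i(p)]^*[\psi_j(p')]=\delta_{ij}\delta_{pp'}\quad\text{and}\quad\sum_{i,p}[\psi_i(p)][\psi_i(p)]^*=I_d,
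$$
which is \eqref{eq:leavitt}. Moreover, $Y_i[z]=[\psi_i(z)]$ and $X_i[\psi_i(z)]=[z]$ for every node $z$.

Suppose the diagram is synchronizing, and let $A$ be the algebra generated by the $X_i$ and $Y_i$. Fix a node $z$ and put $m=|z|$. For each word $J$ of $k_m$ colors, let $Y_J$ be the corresponding product of the $Y_i$, and let $z_J$ be the node of length $m$ given by (S1$'$). Every column of $Y_J$ has the form $[z_J\omega]$. Thus $[z][z]^*Y_J$ equals $Y_J$ if $z_J=z$, and vanishes otherwise. As $\sum_JY_JY_J^*=I_d$, we obtain
$$
[z][z]^*=\sum_{J:\,z_J=z}Y_JY_J^*\in A.
$$
If $z'\approx z$, then $[z']\in A[z]$, and so $[z'][z]^*\in A$. For arbitrary nodes $z,z'$ and large $\ell$, condition (S2) now gives
$$
[z'][z]^*=\sum_{\omega\in\cP_\ell}[z'\omega][z\omega]^*\in A.
$$
These elements span $M_d(R)$.
\end{proof}

Let $G$ be a finite directed graph on $V$ in which each vertex receives $n$ edges. Loops and parallel edges are allowed. Write $\bs p$ for the basis element of the free abelian group $\mathbb ZV$ indexed by $p$, and let $\inn(p)\in\mathbb ZV$ be the sum of the sources of the edges entering $p$. An equivalence relation $\simeq$ on $V$ is \emph{saturated} if $p\simeq p'$ whenever $\inn(p)$ and $\inn(p')$ have the same image in $\mathbb Z(V/{\simeq})$. We call $G$ \emph{collapsible} if every saturated relation has only one class.

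This says that $G$ reduces to one vertex by the amalgamations of Williams \cite{W}. The link between amalgamation and synchronization is known; see \cite{BCO} and \cite[Sec.~4]{BO}. We prove the form that we need.

\begin{lemma}\label{lem:coloring}
The edges of a collapsible graph can be colored so that each vertex receives one edge of each color and the source maps $s_1,\ldots,s_n$ satisfy \textup{(S1)}.
\end{lemma}

\begin{proof}
Let $\simeq_0$ be equality, and let $p\simeq_{j+1}p'$ mean that $\inn(p)$ and $\inn(p')$ agree modulo $\simeq_j$. These relations increase with $j$ and stabilize at a saturated relation. Hence some $\simeq_k$ has only one class. By descending induction on $j$, we find a coloring such that
$$
p\simeq_{l+1}p'\ \Longrightarrow\ s_i(p)\simeq_ls_i(p')\qquad\text{for all }i\text{ and all }l\ge j.
$$
For $j=k$, any coloring will do. Given a coloring for $j+1$, choose a representative $p_0$ of each class of $\simeq_{j+1}$. For every other vertex $p$ in that class, recolor the edges entering $p$ so that $s_i(p)\simeq_js_i(p_0)$ for all $i$. The definition of $\simeq_{j+1}$ makes this possible. Before the change we had $s_i(p)\simeq_{j+1}s_i(p_0)$, so the $\simeq_{j+1}$-class of $s_i(p)$ is unchanged. Thus the conditions for $l>j$ persist, and the condition for $l=j$ now holds. For $j=0$, every composite of $k$ source maps is constant.
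\end{proof}

\section{Expansions and length bounds}\label{sec:expansions}

We first change the number of letters and keep the size fixed. A diagram has as many internal nodes as vertices. This allows us to add one letter for each vertex and one color for each internal node.

\begin{lemma}\label{lem:letters}
If there is a synchronizing diagram of size $d$ on $n$ letters, then there is one of the same size and height on $n+d$ letters.
\end{lemma}

\begin{proof}
Adjoin a letter $f_p$ for each $p\in V$. Keep the old edges, and for each internal node $z=(q,\alpha)$ adjoin a color $z$, with
$$
s_z(p)=q\quad\text{and}\quad\lambda_z(p)=\alpha f_p\qquad\text{for }p\in V.
$$
The labels at $q$ are now the leaves of the tree on $n+d$ letters with the same internal paths as $T_q$. No new label is $v_0$. We therefore have a diagram with the same height and the same internal nodes. The new source maps are constant, so (S1) holds.

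Let $z,z'$ be internal nodes. Choose $m$ such that $z\omega\approx z'\omega$ for every path $\omega$ of length $m$ in the old letters. Any other path of length $m$ has the form $\omega=\omega_1f_p\omega_2$. Take an internal node $z''\approx z\omega_1$. Then
$$
z\omega\approx z''f_p\omega_2=\psi_{z''}(p,\omega_2)\approx(p,\omega_2).
$$
The same argument gives $z'\omega\approx(p,\omega_2)$. This proves (S2).
\end{proof}

The second operation replaces each vertex by the leaves of a tree. On matrices it is the standard isomorphism $M_d(R)\cong M_{d+kN}(R)$; compare \cite[Rem.~2.2]{P} and \cite[Lem.~3.1]{KT}. We need conditions under which it again produces a diagram.

For a node $z$ of positive length, let $\partial z$ be obtained by deleting its last letter. A finite set $F\subseteq\Omega$ is \emph{closed} if the following hold for all nodes $z$, vertices $p$ and colors $i$. A condition that involves an undefined node is void.
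\begin{enumerate}[label=(C\arabic*)]
\item If $z\in F$, then $\partial z\in F$.
\item If $\psi_i(z)\in F$, then $z\in F$.
\item If $z\in F$, then $\partial^2\psi_i(z)\in F$.
\item $\partial^3\psi_i(p)\in F$.
\end{enumerate}

\begin{lemma}\label{lem:expansion}
If a synchronizing diagram of size $d$ has a closed set $F$, then there is a synchronizing diagram of size $d+N|F|$ and height at most two on the same letters.
\end{lemma}

\begin{proof}
Let $V'$ consist of the nodes outside $F$ whose proper prefixes all lie in $F$. By (C1), we have $|V'|=d+N|F|$. Concatenation identifies $V'\times\cP$ with $\Omega\setminus F$ and $V'\times\cP_\infty$ with $V\times\cP_\infty$. By (C2), each $\psi_i$ maps $\Omega\setminus F$ into itself. For $z\in V'$ we can therefore write uniquely
$$
\psi_i(z)=s_i'(z)\lambda_i'(z),\qquad s_i'(z)\in V',\quad\lambda_i'(z)\in\cP.
$$
The maps on nodes defined by $s_i'$ and $\lambda_i'$ are the restrictions of the $\psi_i$, and the maps on infinite paths are unchanged. Hence (D1) and (D2) hold. Condition (S1) follows from (S1$'$) for the original diagram, with $m$ greater than the length of every node of $F$.

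Suppose that a chain of relations $z\approx\psi_i(z)$ joins two nodes of $\Omega$. Appending any path of length $m$ to all its terms gives a chain in $\Omega\setminus F$. Thus (S2) also passes to the new diagram.

Finally, suppose that $|\lambda_i'(z)|\ge3$. Then $\partial^3\psi_i(z)$ is defined and lies outside $F$. If $|z|=0$, this contradicts (C4). Otherwise $\partial z\in F$ and $\partial^3\psi_i(z)=\partial^2\psi_i(\partial z)$, which contradicts (C3).
\end{proof}

We call a synchronizing diagram \emph{liftable} if there are a branching vertex $b$ and a set $W\subseteq V$ with the following properties.
\begin{enumerate}[label=(L\arabic*)]
\item The tree $T_b$ has height at most three, and all other trees have height at most one.
\item The set $W$ contains all branching vertices. The edge leaving a nonbranching vertex of $W$ ends in $W$.
\item An edge leaving $b$ ends in $W$ if its label has length one, and outside $W$ if its label has length three.
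\item Let $L$ be the set of labels of length two on loops at $b$, and let $U$ be the set of their first letters. Then $W$ contains at least $|U|$ nonbranching vertices.
\end{enumerate}

\begin{remark}\label{rem:height-two}
A synchronizing diagram of height at most two that satisfies (L1) is liftable, with $W=V$. Indeed, there are $d$ internal nodes, so the number of nonbranching vertices equals the number of nonroot internal paths of $T_b$. These paths include the members of $U$.
\end{remark}

In \cite[Lem.~3.2]{KT}, the size is changed by expanding to a large size and then inverting a uniform expansion. The last step preserves degrees but need not preserve lengths. We avoid it by finding closed sets of every positive cardinality. The small sets $Z_\ell$ that contain all cyclic dependencies below are adapted from the sets $C_h$ in the proof of that lemma.

\begin{proposition}\label{prop:lifting}
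If there is a liftable diagram of size $d$ on $n$ letters, then for every $k\ge1$ there is a synchronizing diagram of size $d+kN$ and height at most two on $n$ letters.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:expansion}, it suffices to find a closed set with $k$ elements. Let $W_0$ be the set of nonbranching vertices in $W$. Choose $h:V\to\mathbb R$ with $h(b)=0$ and $h(q)=\frac12$ for all other branching vertices, and with
$$
\tfrac12<h(q)<1\quad(q\in W_0),\qquad 1<h(q)<\tfrac32\quad(q\notin W).
$$
By (D2) and (L2), we can arrange that $h$ decreases strictly along each edge labeled $v_0$. For an edge $q\to p$ with label $\lambda$, we then have
\begin{equation}\label{eq:potential}
0<h(q)+|\lambda|-h(p)\le2,
\end{equation}
with equality only if $q=p=b$ and $\lambda\in L$. For $\lambda=v_0$ this holds by the choice of $h$. For a branching vertex $q\ne b$, the middle term is $\frac32-h(p)$. For $q=b$ it is $|\lambda|-h(p)$, and (L3) applies.

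Extend $h$ to nodes by $h(p,\alpha)=h(p)+|\alpha|$. Say that $z$ \emph{requires} $z'$ if one of (C1)--(C3) states that $z\in F$ implies $z'\in F$. By \eqref{eq:potential}, this forces $h(z')<h(z)$, except when
\begin{equation}\label{eq:tie}
z=(b,\alpha)\quad\text{and}\quad z'=\partial^2(b,\tau\alpha)\quad\text{with }\tau\in L.
\end{equation}
In that case $h(z')=h(z)$.

For $\alpha\in\cP$, let $j(\alpha)$ be the length of the longest prefix of $\alpha$ that is also a prefix of a product of members of $L$. The empty product is allowed. Put
$$
Z_\ell=\{(b,\alpha):|\alpha|=j(\alpha)=\ell\}.
$$
If $|\alpha|=\ell$ and $z'=(b,\alpha')$ in \eqref{eq:tie}, then $j(\alpha')\ge\min\{\ell,j(\alpha)+2\}$.

List the nodes by nondecreasing $h$. The nodes with integer value $h=\ell$ are exactly the $(b,\alpha)$ with $|\alpha|=\ell$. List these by nonincreasing $j(\alpha)$, so that $Z_\ell$ comes first among them. Each node then requires only earlier nodes, except that members of the same $Z_\ell$ may require one another. The first node is $b$, and (C4) holds for every set containing $b$. Consequently, a nonempty initial segment is closed unless it meets some $Z_\ell$ in a nonempty proper subset.

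Suppose that this happens for the initial segment with $k$ elements. Then $\ell\ge1$ and $U\ne\varnothing$. We have $|Z_1|=|U|$. Since $|L|\le n$, we also have $|Z_\ell|\le n^{\lceil\ell/2\rceil}\le n^{\ell-1}$ if $\ell\ge2$. In both cases (L4) gives
$$
|Z_\ell|\le|D|,\qquad\text{where }D=W_0\times\cP_{\ell-1}.
$$
The set $D$ consists of the nodes with $\ell-\frac12<h<\ell$, so it immediately precedes $Z_\ell$ in the list.

No node $z=(b,\alpha)\in Z_\ell$ requires a node of $D$. This is clear for (C1). If $z=\psi_i(z')$, then a leaf of $T_b$ is a prefix of $\alpha$. This leaf is comparable with a member of $L$, and hence equals it. The corresponding edge is a loop, so $z'$ has first coordinate $b$. This deals with (C2). For (C3), if $s_i(b)\in W_0$, then $\lambda_i(b)=v_0$, and $\partial^2\psi_i(z)$ is undefined or has length $\ell-2$.

Let $F_0$ be the initial segment with $k-|Z_\ell|$ elements. It is obtained from $\{z:h(z)<\ell\}$ by deleting fewer than $|Z_\ell|$ final nodes, and these all lie in $D$. Thus $F_0$ contains $b$, splits no $Z_j$, and contains every node outside $Z_\ell$ required by a member of $Z_\ell$. The set $F_0\cup Z_\ell$ is closed and has $k$ elements.
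\end{proof}

\section{The initial constructions}\label{sec:initial}

We construct liftable diagrams by first choosing a collapsible graph and then labeling its edges. Lemma~\ref{lem:labels} reduces the second step to a count. It extends the assignment of monomials according to a partition into two parts, used in \cite[Sec.~4]{AAP} and \cite[Prop.~2.3]{KT}, to any number of parts.

Let $G$ be a collapsible graph on a set $V$ of $d$ vertices, each receiving $n$ edges, and let $b\in C\subseteq V$. Assume that each vertex outside $C$ emits exactly one edge, and that following these edges from any vertex $p$ leads to $C$. Let $\pi(p)$ be the first vertex of $C$ reached, with $\pi(c)=c$ on $C$. For $c\in C$, put
$$
V_c=\pi^{-1}(c)\quad\text{and}\quad\out(c)=\sum_{\text{edges }c\to p}\bs{\pi(p)}\in\mathbb ZC.
$$
Suppose we are given an element $\rho=\sum_c\rho_c\bs c$ with nonnegative coefficients of sum $N$, a map $\nu:C\to C$ with a constant iterate, and positive integers $m_c$ of sum $d$ with $m_b=1$. Assume that
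\begin{align}
\out(c)&=\rho+\bs{\nu(c)}&&\text{for }c\in C\setminus\{b\},\label{eq:out}\\
N|V_c|&=d\rho_c-m_c+\sum_{c':\,\nu(c')=c}m_{c'}&&\text{for }c\in C.\label{eq:balance}
\end{align}

Fix a map $\gamma:\{1,\ldots,N\}\to C$ that takes each value $c$ exactly $\rho_c$ times. Set $\gamma_c(u)=\gamma(u)$ for $u\le N$ and $\gamma_c(n)=\nu(c)$. Define the \emph{type} of a path recursively: $v_0$ has type $b$, and $\alpha e_u$ has type $\gamma_c(u)$ if $\alpha$ has type $c$. A tree is \emph{balanced} if, for each $c\in C$, it has exactly $m_c-1$ nonroot internal paths of type $c$, and its root is internal.

\begin{lemma}\label{lem:labels}
Let $T$ be a balanced tree. For each $c\in C$, the number of its leaves of type $c$ equals the number of edges from $b$ to $V_c$. Any labeling of these edges by bijections with those leaves extends to a synchronizing diagram on $G$. Its set of branching vertices is $C$, and $T_c$ has height one for $c\in C\setminus\{b\}$.
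\end{lemma}

\begin{proof}
Put $D_c=\rho+\bs{\nu(c)}-\bs c$. Of the $n|V_c|$ edges ending in $V_c$, exactly $|V_c|-1$ start outside $C$. By \eqref{eq:balance},
$$
\sum_{c\in C}\bigl(\out(c)-\bs c\bigr)=\sum_{c\in C}N|V_c|\bs c=\sum_{c\in C}m_cD_c.
$$
Subtracting the terms given by \eqref{eq:out}, we obtain
$$
\out(b)=\bs b+D_b+\sum_{c\in C}(m_c-1)D_c.
$$
Replacing a leaf of type $c$ by its children adds $D_c$ to the sum of the types of the leaves. The right side is therefore this sum for $T$, which proves the first assertion.

Give the label $v_0$ to each edge that starts outside $C$. For $c\in C\setminus\{b\}$, use \eqref{eq:out} to label the edges leaving $c$ by $e_1,\ldots,e_n$, so that the edge labeled $e_u$ ends in $V_{\gamma_c(u)}$. Color the edges by Lemma~\ref{lem:coloring}. This gives a diagram satisfying (S1).

We have $p\approx\pi(p)$ for all $p$, and hence $(c,e_u)\sim\gamma_c(u)$ for $c\ne b$. We claim that $(b,\alpha)\sim c$ for each nonroot path $\alpha\in T$ of type $c$. For leaves this follows from the labeling. If $\alpha$ is internal, then $c\ne b$ because $m_b=1$. Descending induction on length gives
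$$
(b,\alpha e_u)\sim\gamma_c(u)\sim(c,e_u)\qquad\text{for all }u,
$$
and \eqref{eq:children} proves the claim. In particular, $(c,e_u)\sim\gamma_c(u)$ also holds for $c=b$.

By \eqref{eq:children} again, $\nu(c)\sim\nu(c')$ implies $c\sim c'$. An iterate of $\nu$ is constant, so all vertices of $C$ are equivalent. By the claim, so are all internal nodes. This proves (S2).
\end{proof}

For the rest of this section, let $2\le d<N$ and $\gcd(d,N)=1$. Define integers $a$ and $w$ by
\begin{equation}\label{eq:bezout}
aN-dw=1,\qquad 1\le a<d,\qquad 1\le w<N.
\end{equation}
The cases $a=1$ and $a\ge2$ need different graphs.

\begin{proposition}\label{prop:one}
If $a=1$, there is a liftable diagram of size $d$ on $n$ letters.
\end{proposition}

\begin{proof}
Every integer $y\ge1$ is a sum of integers $t_1>\cdots>t_k\ge1$ with
$$
2t_1\le y+2\quad\text{and}\quad2t_j\le t_{j-1}+1\quad(2\le j\le k).
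$$
For $y\le2$, take $t_1=y$. For $y\ge3$, take $t_1=\lfloor y/2\rfloor+1$ and apply induction to $y-t_1$, which lies between $1$ and $t_1-1$. Fix such a sum for $y=d-1$, and put $b=t_{k+1}=0$. Note that $2k\le d$.

Start with the directed path $t_1\to t_1-1\to\cdots\to0$ and a loop at $t_1$. For $2\le j\le k$, add a path through $t_j$ new vertices,
$$
t_j\to p_{j,t_j-1}\to\cdots\to p_{j,0}\to t_1.
$$
There are now $1+\sum_jt_j=d$ vertices, and each $p\ne t_1$ has a unique predecessor $p^-$. Next add $w$ edges from each of $t_1,\ldots,t_k$ to every vertex. No vertex has received more than $k(w+1)\le dw<n$ edges. Finally, add edges from $b$ until each vertex receives $n$ edges.

With $H=w\sum_{j=1}^k\bs{t_j}+(N-kw)\bs b$, we have
$$
\inn(p)=\bs{p^-}+H\quad(p\ne t_1),\qquad
\inn(t_1)=\bs{t_1}+H+\sum_{j=2}^k\bigl(\bs{p_{j,0}}-\bs b\bigr).
$$
Let $\simeq$ be saturated. Descending induction on $i$ gives $p_{j,i}\simeq i$, and in particular $p_{j,0}\simeq b$. Hence $\inn(t_1)$ and $\inn(t_1-1)$ agree modulo $\simeq$. It follows successively that $t_1\simeq t_1-1\simeq\cdots\simeq0$. Thus the graph is collapsible.

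For $C=\{t_1,\ldots,t_k,b\}$, we have
$$
|V_{t_1}|=d-t_1\quad\text{and}\quad|V_{t_j}|=t_{j-1}-t_j\quad(2\le j\le k+1).
$$
Put $\rho=\bs{t_1}+w\sum_c|V_c|\bs c$. Put $\nu(t_j)=t_{j+1}$ and $m_{t_j}=t_j$ for $j\le k$, with $\nu(b)=b$ and $m_b=1$. Equation \eqref{eq:out} holds by construction, and \eqref{eq:balance} follows from $N=dw+1$.

Since $\rho_{t_1}\ge d-t_1+1\ge t_1$ and $\rho_{t_j}\ge t_{j-1}-t_j\ge t_j-1$ for $2\le j\le k$, all nonroot internal paths of a balanced tree can be chosen among the children of the root. Lemma~\ref{lem:labels} and Remark~\ref{rem:height-two} complete the proof.
\end{proof}

\begin{example}
For $n=71$ and $d=23$, a case treated by composition in \cite[Sec.~5]{KT}, we have $(a,w)=(1,3)$ and $(t_1,\ldots,t_4)=(12,6,3,1)$. The sets $V_c$ for $c=12,6,3,1,0$ have sizes $11,6,3,2,1$, and the coefficients of $\rho$ are $34,18,9,6,3$. The tree $T_b$ has height two, with $11+5+2=18$ internal paths of length one. All quadratic entries of the resulting matrices $X_i$ lie in column $b$.
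\end{example}

Now assume $a\ge2$. Then $d\ge3$, and $dw=aN-1>ad$ gives $w>a$. In particular, $w\ge3$. Put $\beta=w+1$, and write $N=Qd+\delta$ with $Q\ge1$ and $1\le\delta<d$. Define $k$ and $t_1,\ldots,t_{k+1}$ by
\begin{equation}\label{eq:cases}
\begin{array}{lll}
k=0,&t_1=1,&\text{if }N+d\le w^2+3w+5,\\[3pt]
k=2,&t_1=\lfloor n/\beta\rfloor,\quad t_2=\lfloor(wt_1+1)/\beta\rfloor,\quad t_3=1,&\text{otherwise}.
\end{array}
\end{equation}

\begin{lemma}\label{lem:arithmetic}
We have $at_1<d$ and $t_1\le\delta\le N-d$. If $k=2$, then also
$$
t_1\ge4,\qquad 2t_1\ge\beta,\qquad t_1/2+1\le t_2<t_1.
$$
\end{lemma}

\begin{proof}
The case $k=0$ is clear, so let $k=2$. If $t_1\le3$, then $N\le4w+2$. Since $dw<aN\le(w-1)N$, this would give
$$
N+d<(2-1/w)(4w+2)<8w\le w^2+3w+6,
$$
contrary to \eqref{eq:cases}. Thus $t_1\ge4$. From $2\beta(t_1+1)>N+d>\beta(\beta+1)$ we obtain $2t_1\ge\beta$. As $\beta\ge4$,
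$$
\frac{3t_1+1}4\le t_1-\frac{t_1-1}\beta=\frac{wt_1+1}\beta<t_1.
$$
The left side exceeds $3$ if $t_1=4$, and is at least $(t_1+3)/2$ if $t_1\ge5$. This gives the bounds on $t_2$.

The definition of $t_1$ gives $N-wt_1\ge t_1-1$. Hence
$$
N(d-at_1)=d(N-wt_1)-t_1\ge3(t_1-1)-t_1>0.
$$
Finally, $a\delta\equiv1\pmod d$ and $a\delta>1$, so $a\delta>d>at_1$.
\end{proof}

For $k=0$, the graph in the next proof is the one underlying the matrices of \cite[Sec.~3]{AAP}, and the tree is of the kind used in the first case of \cite[Prop.~4.1]{KT}. For $k=2$, two further branching vertices create enough room to keep the height at most three.

\begin{proposition}\label{prop:two}
If $a\ge2$, there is a liftable diagram of size $d$ on $n$ letters.
\end{proposition}

\begin{proof}
\emph{The graph.} Let $V=\mathbb Z/d\mathbb Z$, $b=1$ and $C=\{t_1,\ldots,t_{k+1},0\}$. Let $f(p)$ and $g(p)$ count the integers congruent to $p$ in $[1-N,0]$ and $[1,N]$, respectively. Draw an edge $p\to p-N$ for each $p\ne b$. For every $p$, add $f(p)$ edges $0\to p$, and $g(p)$ edges $t_j\to p$ for each $j\le k$.

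Since $k+1\le\delta<d$, each vertex has received at most $1+(k+1)(Q+1)\le n$ edges. It has received at least two, because $f\ge1$ and $f(1-N)\ge2$. Add edges from $b$ until every vertex receives $n$ edges. Thus
\begin{equation}\label{eq:capacity}
\text{each vertex receives at most $N-1$ edges from $b$.}
\end{equation}

With $H=\sum_{j=1}^k(\bs{t_j}-\bs1)$, we have
$$
\inn(p)=\bs{p+N}+N\bs1+f(p)\bigl(\bs0-\bs1\bigr)+g(p)H.
$$
For $p\ne0$, the difference $f(p+1)-f(p)$ is $1$ at $p=-N$ and zero elsewhere. Similarly, $g(p+1)-g(p)$ is $-1$ at $p=N$ and zero elsewhere. The residues $N$ and $-N$ are distinct because $d\ge3$. Therefore
$$
\inn(p+1)-\inn(p)=
\begin{cases}
0,&p=-N,\\
\bs{p+N+1}-\bs{p+N},&p\notin\{0,N,-N\},\\
\bs{p+N+1}-\bs{p+N}-H,&p=N.
\end{cases}
$$
Let $\simeq$ be saturated. Taking $p=-N,-2N,\ldots,-(d-2)N$ in turn, we obtain $p\simeq p+1$ for all $p\notin\{0,\delta\}$. In particular, $1\simeq2\simeq\cdots\simeq\delta$. Since $t_1\le\delta$, the element $H$ vanishes modulo $\simeq$, and the last case gives $\delta\simeq\delta+1$. Thus the graph is collapsible.

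\emph{The counts.} Let $c\in C\setminus\{t_1\}$, and let $c+l$ be the next larger member of $C\subseteq[0,t_1]$. Each integer $i\in[0,t_1]$ is congruent to $(ia)N$, and $0\le ia<d$. It follows that
$$
V_c=\{c+jN:0\le j<la\}.
$$
The remaining $d-at_1$ vertices form $V_{t_1}$. Each of these sets is the vertex set of a directed path that ends at the corresponding member of $C$.

For an integer $p$, the numbers $g(p)$ and $f(p+1)$ count the multiples of $d$ in $[p-N,p-1]$ and $[p+1,p+N]$, respectively. Their sums over $V_c$ therefore count the multiples of $d$ among $laN=ldw+l$ consecutive integers, starting at $c-N$ and at $c+1$. In both cases the first $l$ integers include no multiple of $d$, since $c+l\le\delta<d$. So both sums equal $lw$. Both sums over $V$ equal $N$, and hence
$$
\sum_{p\in V}g(p)\bs{\pi(p)}=\sum_{p\in V}f(p+1)\bs{\pi(p)}=\rho,
$$
where
$$
\rho_0=w,\qquad\rho_{t_1}=N-wt_1,\qquad\rho_{t_j}=w(t_{j-1}-t_j)\quad(2\le j\le k+1).
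$$
The edges leaving $0$ end at the residues of $-N,\ldots,-1$ and at $0$, so $\out(0)=\rho+\bs0$. Also $\out(t_j)=\rho+\bs{t_{j+1}}$ for $j\le k$. Thus \eqref{eq:out} holds with $\nu(t_j)=t_{j+1}$ for $j\le k$ and $\nu(b)=\nu(0)=0$.

Put $m_{t_j}=t_j$ for $j\le k+1$ and $m_0=d-\sum_{j=1}^{k+1}t_j$. This is positive, since $d>2t_1\ge t_1+t_2+1$ when $k=2$. Equation \eqref{eq:balance} reads $N(d-at_1)=d(N-wt_1)-t_1$ at $t_1$, and $Nla=dlw+l$ at the other members of $C$. Both follow from \eqref{eq:bezout}.

\emph{The tree.} By \eqref{eq:cases}, we have $\rho_{t_j}\ge t_j-1$ for $j\le k$. For each such $j$, make $t_j-1$ children of the root of type $t_j$ internal. The root has $\beta$ children of type $0$. If $m_0-1\le\beta$, make $m_0-1$ of them internal. The tree is then balanced of height at most two, and Lemma~\ref{lem:labels} and Remark~\ref{rem:height-two} finish the proof.

Otherwise, make all $\beta$ of them internal, and put
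$$
\sigma=\beta+\sum_{j=1}^k(t_j-1)\quad\text{and}\quad\kappa=m_0-1-\beta=d-2-k-\sigma\ge1.
$$
There are $\sigma$ internal paths of length one. Their children include $\sigma w+\beta$ paths of type $0$ and at least $\sigma\rho_c$ paths of each other type $c$. We claim that
\begin{equation}\label{eq:room}
\sigma w+\beta-\kappa\ge N-1,\qquad\sigma\rho_c\ge N\quad(c\ne0),\qquad(\sigma-2k-2)\rho_b\ge N.
\end{equation}

If $k=0$, then $\sigma=w+1$, $\kappa=d-w-3$ and $\rho_b=N-w\ge5$. The first inequality becomes $w^2+3w+4-d\ge N-1$, which is the condition in \eqref{eq:cases}. The other two follow from $(w-2)(N-w)\ge5(w-2)\ge w$.

If $k=2$, then $\sigma=\beta+t_1+t_2-2$. The definitions give
$$
\beta t_1\ge N+1-w\quad\text{and}\quad\beta t_2\ge wt_1+1-w\ge N+2-2w-t_1.
$$
Using $t_1\le N-d$, we obtain
$$
\sigma w-\kappa=\sigma\beta-d+4\ge2N-t_1-d+(w-1)(w-2)+4\ge N.
$$
This proves the first inequality. It also proves the second for $c=t_2$ and $c=b$, where $\rho_c\ge w$. For $c=t_1$, write $n=\beta t_1+r$ with $0\le r\le w$, so that $\rho_{t_1}=t_1-1+r$. By Lemma~\ref{lem:arithmetic},
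$$
\sigma\rho_{t_1}\ge(\beta+t_1)(t_1-1)+r=n+t_1(t_1-1)-\beta\ge n.
$$
The same lemma gives $\sigma\ge9$ and $\rho_b=w(t_2-1)\ge wt_1/2$. Since $(w-2)(t_1-2)\ge2$,
$$
(\sigma-6)\rho_b\ge\tfrac32wt_1\ge\beta t_1+w-1\ge N.
$$
This proves \eqref{eq:room}.

Now make $\kappa$ of the paths of length two and type $0$ internal. The resulting tree is balanced of height three. By \eqref{eq:room}, it has at least $N-1$ leaves of length two of each type.

\emph{The labels.} For each $c\in C$, order the vertices of $V_c$ backwards along its path, starting with $c$. Order the edges from $b$ to $V_c$ by their endpoints. Order the leaves of type $c$ by length, and lexicographically within each length. Match the two lists, and apply Lemma~\ref{lem:labels}. We obtain a synchronizing diagram satisfying (L1).

Let $W\cap V_c$ be the longest initial segment of $V_c$ in which no vertex receives a label of length three. Consider the first vertex of $V_c$ that does receive such a label, if there is one. By \eqref{eq:capacity}, it cannot also receive all leaves of type $c$ and length two. Hence it is not $c$, and all leaves of type $c$ and length one are received by earlier vertices. No vertex of $W$ receives a label of length three. This proves (L2) and (L3).

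The leaves of type $c$ and length at most two are received by at most $|W\cap V_c|+1$ vertices. In total, there are $1+(\sigma+1)N-\kappa>\sigma N$ leaves of length at most two. Since $|C|=k+2$, it follows from \eqref{eq:capacity} that $|W|+k+2>\sigma$. Thus
$$
|W\setminus C|\ge\sigma-2k-3.
$$
Suppose $U\ne\varnothing$. All children of type $b$ in the tree are leaves. By our ordering, the labels of the loops at $b$ include all children of type $b$ of the root and of $|U|-1$ members of $U$. These number at least $|U|\rho_b$. Hence $|U|\rho_b<N$ by \eqref{eq:capacity}, and \eqref{eq:room} gives $|U|\le\sigma-2k-3$. This proves (L4).
\end{proof}

\section{Proofs of the main theorems}\label{sec:proof}

\paragraph{Existence.} Propositions~\ref{prop:one} and~\ref{prop:two} supply the diagrams to which the two operations of Section~\ref{sec:expansions} are applied.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
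We show by induction on $n$ that, for each $d\ge1$ coprime to $N$, there is a synchronizing diagram of size $d$ and height at most two on $n$ letters.

For $d=1$, take one vertex with $\lambda_i=e_i$. It has a single internal node, so it is synchronizing. It is liftable by Remark~\ref{rem:height-two}.

If $d>N$, write $d=d_0+kN$ with $1\le d_0\le N$ and $k\ge1$. By coprimality, $d_0=1$ or $2\le d_0<N$. A liftable diagram of size $d_0$ exists by the preceding paragraph or by Propositions~\ref{prop:one} and~\ref{prop:two}. Proposition~\ref{prop:lifting} gives the required diagram. These two cases cover every $d$ when $n=2$.

In the remaining case $2\le d<N$. Then $n-d\ge2$ and $\gcd(d,n-d-1)=1$. By induction, there is a synchronizing diagram of size $d$ and height at most two on $n-d$ letters. Lemma~\ref{lem:letters} gives one on $n$ letters.

Now apply Proposition~\ref{prop:generation}. The nonzero entries of the $X_i$ are of the forms $v_0^*=1$, $e_u^*=x_u$ and $(e_ve_u)^*=x_ux_v$.
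\end{proof}

\paragraph{Optimality.} Two solutions of \eqref{eq:leavitt} differ by a unit of $M_d(R)$. Theorem~\ref{thm:sharp} therefore reduces to a statement about the degrees of a unit and its inverse.

\begin{lemma}\label{lem:unit}
If $B\in M_d(R_{\ge0})$ is invertible in $M_d(R)$ and $B^{-1}\in M_d(R_{\le0})$, then $B$ and $B^{-1}$ belong to $M_d(R_0)$.
\end{lemma}

\begin{proof}
We use the columns $[z]$ of Section~\ref{sec:diagrams}, with $V=\{1,\ldots,d\}$. Let $H_\ell\subseteq R^d$ be the $K$-space with basis $\{[z]:|z|=\ell\}$. The sum of these spaces is direct, by the grading. Write $B$ as a linear combination of matrices $[z][z']^*$ with $|z|\le|z'|\le c$, for some $c$. Its homogeneous components $B_0,\ldots,B_c$ satisfy $B_tH_\ell\subseteq H_{\ell-t}$ for $\ell\ge c$.

Since $[z][z']^*=\sum_u[ze_u][z'e_u]^*$, the component $B_0$ lies in the span of the $[z][z']^*$ with $|z|=|z'|=c$. This span is a unital subalgebra isomorphic to $\operatorname{End}_K(H_c)$. As a module over it, $H_\ell$ is a direct sum of $n^{\ell-c}$ copies of $H_c$.

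Multiplication by $B$ is an injective map
$$
H_c\oplus\cdots\oplus H_\ell\longrightarrow H_0\oplus\cdots\oplus H_\ell,
$$
so the dimension of its cokernel does not depend on $\ell$. Projection onto the last summand maps this cokernel onto $H_\ell/B_0H_\ell$, which has dimension $n^{\ell-c}\dim(H_c/B_0H_c)$. Letting $\ell$ grow, we conclude that $B_0H_c=H_c$. Thus $B_0$ is invertible.

Let $B'_t$ be the nonzero component of $B^{-1}$ of least degree $t\le0$. The component of degree $t$ in $B^{-1}B=I_d$ is $B'_tB_0\ne0$. Hence $t=0$, and $B^{-1}$ is homogeneous of degree zero. So is its inverse $B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Regard $x_i$ and $y_i$ as scalar matrices, and put $B=\sum_iY_ix_i$ and $B'=\sum_iy_iX_i$. By \eqref{eq:leavitt}, these are mutually inverse, with $Y_i=By_i$ and $X_i=x_iB'$. Lemma~\ref{lem:unit} applies to $B$ in case (a) and to $B'$ in case (b). Hence $X_i\in M_d(R_1)$ and $Y_i\in M_d(R_{-1})$.

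The induced isomorphism $R\to M_d(R)$ is therefore graded. The conclusion is now the known obstruction from \cite[Prop.~6.3]{AAP}: the algebra $R_0\cong M_d(R_0)$ contains a unital copy of $M_d(K)$, and it is an increasing union of unital subalgebras $M_{n^k}(K)$. Thus $d$ divides $n^k$ for some $k$.
\end{proof}

\begin{remark}\label{rem:length}
For $\gcd(d,N)=1$, let $\ell(n,d)$ be the least $\ell$ such that \eqref{eq:leavitt} has a generating solution whose entries are linear combinations of words of length at most $\ell$ in the $x_u$ and $y_u$. Then
$$
\ell(n,d)=
\begin{cases}
1,&\text{if $d$ divides a power of $n$},\\
2,&\text{otherwise}.
\end{cases}
$$
Matrices over $K$ do not generate $M_d(R)$, so $\ell(n,d)\ge1$. For a prime $p\mid n$, the $*$-isomorphism $R\to M_p(R)$ in \cite[Lem.~5.4]{KT} sends each $x_i$ to a matrix with entries in $\{0,x_1,\ldots,x_n\}$. Composing such maps entrywise gives the first case. The second follows from Theorem~\ref{thm:main} and Theorem~\ref{thm:sharp}(a).
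\end{remark}

\section*{Declaration of AI Use}
The results and text of this manuscript were produced by an AI system.

\end{document}
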